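\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{matching}[theorem]{Matching}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{introthm}{Theorem \ref{thm:main}}
\newtheorem*{introcor}{Corollary \ref{cor:main}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fl}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\na}{\text{--}}
\DeclareMathOperator{\rk}{rk}

\title[Precise matchings for finite and affine Artin groups]
{A short proof that Artin groups of finite and affine type admit precise matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

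\begin{document}

\begin{abstract}
Paolini proved that Artin groups of finite and affine type admit precise
matchings, and deduced that their local homology has square-free torsion.
We give a shorter proof, which does not use a computer.
It rests on a folding lemma that removes from a path all vertices outside two
residue classes.
This lemma applies to all the classical families, and it reduces most
exceptional cases to three vertices.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the homology of Artin groups with coefficients in
$R=\Q[q^{\pm1}]$, on which every standard generator acts by $-q$.
It was computed for the finite types in \cite{Fre88,DPSS99,DPS01}, and for
several affine types in \cite{CMS08,CMS10,SV13,PS18}.
For the related problem with constant integer coefficients, see the recent
preprint \cite{Wei26}.

Salvetti and Villa \cite{SV13} showed how to study this homology one cyclotomic
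polynomial $\varphi$ at a time, by means of Morse matchings on a weighted
simplicial complex $K_W$.
Paolini and Salvetti \cite{PS18} singled out the \emph{$\varphi$-precise}
matchings, and constructed them for $A_n$, $B_n$, $\tilde A_n$ and $\tilde C_n$.
Paolini \cite{Pao19} completed the list.
His matchings for $D_n$, $\tilde B_n$ and $\tilde D_n$ are defined recursively,
with about twenty subcases for $\tilde D_n$, and those for the exceptional types
are found and checked by a computer program.
We give a new proof of his theorem, including the cases taken from \cite{PS18}.

\begin{introthm}
Let $W$ be a Coxeter group whose irreducible components are finite or affine,
and let $\varphi$ be a cyclotomic polynomial.
Then $K_W$ has a $\varphi$-precise matching.
\end{introthm}

\begin{introcor}
For such $W$ and $\varphi$, the $\varphi$-primary torsion of the local homology
$H_*(X_W;R)$ is annihilated by $\varphi$.
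\end{introcor}

Three things make the proof short.
First, we describe a simplex by the vertices it misses.
Along a path of the Coxeter graph, one rule cancels all simplices that miss a
vertex outside a suitable periodic set (Lemma \ref{lem:fold}).
This replaces the recursions, and it also shrinks the exceptional graphs enough
to treat them by hand.
Second, our matchings are built from two operations that preserve acyclicity.
Third, preciseness is checked by counting critical simplices
(Lemma \ref{lem:criterion}), so no alternating path has to be followed.
The proof still relies on the classification of Coxeter graphs.

Several ingredients come from earlier work.
The two operations are the cluster (or patchwork) lemma and the element
matchings of \cite[Chapter 4]{Jon08} and \cite[Chapter 11]{Koz08}.
Folding is a weighted analogue of the removal of a dominated vertex
\cite{Eng09,BM12}.
Sorting simplices by their first missing vertex corresponds to the filtrations
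of \cite{DPSS99,DPS01}.
From \cite{Pao19} we take the product matching, Matching \ref{mat:odd}, and the
idea of comparing size and weight on the critical simplices.
It is also remarked there that the matching in type $A_n$ only moves vertices in
two residue classes.
No result of \cite{PS18,Pao19} is used in the proof of Theorem \ref{thm:main}.

Section \ref{sec:framework} contains the definitions and the two operations.
Section \ref{sec:main} states the theorem and the counting criterion, and
Section \ref{sec:products} reduces the theorem to connected graphs.
Folding is introduced in Section \ref{sec:paths}.
It is applied to the classical families in Sections \ref{sec:A} and
\ref{sec:BD}, and to the remaining types in Section \ref{sec:exceptional}.

\section{Local homology and weighted matchings}
\label{sec:framework}

Let $(W,S)$ be a Coxeter system with $S$ finite.
The subsets $\sigma\subseteq S$ that generate a finite subgroup $W_\sigma$, the
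empty set included, form a simplicial complex $K=K_W$.
We write $\tau\lhd\sigma$ if $\tau$ is obtained from $\sigma$ by removing one
vertex, and $[\sigma:\tau]=\pm1$ for the incidence number.
Let $C^0$ be the augmented simplicial chain complex of $K$ over $\Q$, with
$\sigma$ in degree $|\sigma|$.

The Salvetti complex $X_W$ has one cell for each simplex of $K$, and its
fundamental group is the Artin group of $W$ \cite{Sal94}.
It is aspherical in the finite and affine cases \cite{Del72,PS21}.
The \emph{local homology} $H_*(X_W;R)$ is computed by the free $R$-complex with
boundary
\[
\partial e_\sigma=\sum_{\tau\lhd\sigma}[\sigma:\tau]\,
\frac{W_\sigma(q)}{W_\tau(q)}\,e_\tau ,
\]
where $W_\sigma(q)$ denotes the Poincar\'e polynomial.
Fix the $d$-th cyclotomic polynomial $\varphi=\varphi_d$.
The \emph{weight} $v(\sigma)$ is the exponent of $\varphi$ in $W_\sigma(q)$.
It is monotone in $\sigma$, and additive over the connected components of
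$\sigma$ in the Coxeter graph.

A \emph{matching} $\M$ is a set of disjoint pairs $\tau\lhd\sigma$.
We call $\tau$ the lower and $\sigma$ the upper simplex of the pair.
Unmatched simplices are \emph{critical}.
Direct the pairs of $\M$ upwards and all other relations $\lhd$ downwards.
Then $\M$ is \emph{acyclic} if there is no directed cycle.
Two upward steps are never consecutive, so a directed cycle alternates and
visits only matched simplices.
We call $\M$ \emph{admissible} if it is acyclic and matched simplices have equal
weights.

Let $\M$ be acyclic, and let $\sigma,\tau$ be critical with $|\sigma|=|\tau|+1$.
The number $[\sigma:\tau]^\M$ is the sum, over all directed paths
$\sigma\rhd\tau_1\lhd\sigma_1\rhd\dots\lhd\sigma_m\rhd\tau$, of $(-1)^m$ times
the product of the incidence numbers along the path.
An admissible matching is \emph{$\varphi$-precise} if
\[
[\sigma:\tau]^\M\neq0\quad\Longrightarrow\quad v(\sigma)=v(\tau)+1 .
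\]
We use the following standard description of these numbers \cite{For98,Koz08}.

\begin{lemma}\label{lem:morse}
Let $\M$ be acyclic, and let $D\subseteq C^0$ be spanned by the upper simplices
and their boundaries.
The \emph{Morse complex} $C^0/D$ has the same homology as $C^0$.
The critical simplices form a basis of it, in which the boundary $\delta^\M$ has
coefficients $[\sigma:\tau]^\M$.
\end{lemma}

\begin{proof}
By acyclicity, the pairs can be ordered so that the incidence matrix between
upper and lower simplices is triangular, with diagonal entries $\pm1$.
Hence the critical simplices, the upper simplices and the boundaries of the
upper simplices form a basis of $C^0$, and $D$ is exact.
Modulo $D$, a lower simplex $\tau$ matched with $\sigma$ equals
$-[\sigma:\tau]\sum_{\tau'\neq\tau}[\sigma:\tau']\,\tau'$.
Repeated substitution gives the sum over paths.
\end{proof}

The next result is needed only to pass from matchings to homology.

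\begin{theorem}[{\cite[Theorem 5.1]{PS18}}]\label{thm:PS}
If $\M$ is $\varphi$-precise, the $\varphi$-primary torsion of $H_m(X_W;R)$ is a
direct sum of $\rk\delta^\M_{m+1}$ copies of $R/(\varphi)$.
\end{theorem}

We now describe the two operations.

\begin{lemma}\label{lem:operations}
Let $F\subseteq K$.
\begin{enumerate}[(a)]
\item (\emph{Splitting}.) Given a monotone map from $F$ to a totally ordered
set, any union of admissible matchings on its fibres is admissible.
\item (\emph{Toggling} a vertex $x$.) Let $\M_x$ consist of all pairs
$\tau\lhd\tau\cup\{x\}$ of simplices of $F$ with equal weights.
The union of $\M_x$ with any admissible matching on the rest of $F$ is
admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
A monotone map that is constant on matched pairs is constant along every
directed cycle. This proves (a).
In (b), it shows that the weight is constant along a cycle.
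A cycle that adds $x$ must also remove it, by a downward step between two
simplices of $F$ with equal weights.
But these form a pair of $\M_x$, which is directed upwards.
So a cycle uses no pair of $\M_x$, and would be a cycle of the other matching.
\end{proof}

We may therefore split or toggle, and then continue with each fibre or with the
simplices that are left.
The result is always admissible, and the simplices left at the end are the
critical ones.

A vertex is \emph{present} in $\sigma$ if it belongs to $\sigma$, and is a
\emph{hole} of $\sigma$ otherwise.
It is \emph{neutral} for $\sigma$ if adding or removing it gives a simplex of
the same weight.
A \emph{cube} is the set of simplices of $K$ in which some given vertices are
present and some others are holes. The remaining vertices are \emph{free}.
Suppose that $x$ and $y$ are free, and that $x$ is neutral whenever $y$ is a
hole.
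We can then split according to $y$, and toggle $x$ where $y$ is a hole.
What is left is the cube in which $y$ is present.
We call this \emph{filling $y$ using $x$}.

\section{The main theorem}
\label{sec:main}

\begin{theorem}[\cite{Pao19}]\label{thm:main}
Let $W$ be a Coxeter group whose irreducible components are finite or affine,
and let $\varphi$ be a cyclotomic polynomial.
Then $K_W$ has a $\varphi$-precise matching.
\end{theorem}

Together with Theorem \ref{thm:PS}, this gives the following.

\begin{corollary}[\cite{Pao19}]\label{cor:main}
For such $W$ and $\varphi$, the $\varphi$-primary torsion of the local homology
$H_*(X_W;R)$ is annihilated by $\varphi$. \qed
\end{corollary}

The proof of Theorem \ref{thm:main} takes up the remaining sections.
Define the \emph{grade} of a simplex as its weight plus its number of holes.
If $|\sigma|=|\tau|+1$, then $v(\sigma)=v(\tau)+1$ exactly when $\sigma$ and
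$\tau$ have the same grade.
So an admissible matching is precise if all its critical simplices have the same
grade.
The next lemma covers the few cases in which they do not.

\begin{lemma}\label{lem:criterion}
Let $W$ be irreducible, finite or affine.
An admissible matching is precise if its critical simplices can be divided into
blocks $\mathcal B_0,\mathcal B_1,\dots$ such that:
\begin{enumerate}[(i)]
\item the grade is constant on each block;
\item every simplex of a block has more holes than every simplex of the earlier
blocks;
\item each block except $\mathcal B_0$ has as many simplices of even size as of
odd size.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $K$ consists of all subsets of $S$, or of all proper subsets.
Hence the Morse complex is exact in degrees at most $|S|-2$.
Let $\sigma\in\mathcal B_i$ and $\tau\in\mathcal B_j$, with $|\sigma|=|\tau|+1$
and $i\neq j$.
By (ii) we have $i<j$, and the critical simplices of size at most $|\tau|$ are
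those of $\mathcal B_j,\mathcal B_{j+1},\dots$
They span a subcomplex that is exact below degree $|\tau|$ and, by (iii), has
Euler characteristic zero.
It is thus exact in degree $|\tau|$ as well, which means that $\delta^\M$ is
injective in that degree.
Since $\delta^\M\delta^\M\sigma=0$, we get $\delta^\M\sigma=0$.
So nonzero coefficients occur only within a block, and (i) applies.
\end{proof}

\section{Reduction to irreducible groups}
\label{sec:products}

\begin{lemma}\label{lem:product}
If $K_{W_1}$ and $K_{W_2}$ have $\varphi$-precise matchings $\M_1$ and $\M_2$,
then $K_{W_1\times W_2}$ has one too.
\end{lemma}

\begin{proof}
The simplices are the unions $\sigma_1\sqcup\sigma_2$ with
$\sigma_i\in K_{W_i}$, and weights add.
Match $\sigma_1\sqcup\sigma_2$ by applying $\M_2$ to $\sigma_2$ if $\sigma_2$ is
not critical, and by applying $\M_1$ to $\sigma_1$ otherwise.
A step of a directed path either fixes $\sigma_2$ or moves it along an arrow for
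$\M_2$.
On a cycle, $\sigma_2$ would therefore be constant and critical, and $\sigma_1$
would describe a cycle for $\M_1$.
Hence the matching is admissible.

In the notation of Lemma \ref{lem:morse}, we have $C^0=C^0_1\otimes C^0_2$ and
$D\subseteq D_1\otimes C^0_2+C^0_1\otimes D_2$.
The resulting chain map $C^0/D\to(C^0_1/D_1)\otimes(C^0_2/D_2)$ takes the basis
of critical simplices to the product basis, so it is an isomorphism.
Each nonzero coefficient of the boundary thus changes only one factor, whose
weight drops by $1$.
\end{proof}

From now on $W$ is irreducible.
If $d=1$ all weights vanish, and toggling any vertex leaves at most one simplex.
So we also assume $d\geq2$.

\section{Weights along a path}
\label{sec:paths}

A finite Coxeter group with degrees $d_1,\dots,d_n$ has Poincar\'e polynomial
$\prod_i(q^{d_i}-1)/(q-1)$.
Its weight is therefore the number of degrees divisible by $d$.
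The degrees are as follows \cite[Chapter 3]{Hum90}.
\[
\begin{array}{ll@{\qquad}ll}
A_n: & 2,3,\dots,n+1 & E_6: & 2,5,6,8,9,12\\
B_n: & 2,4,\dots,2n & E_7: & 2,6,8,10,12,14,18\\
D_n: & 2,4,\dots,2n-2,\ n & E_8: & 2,8,12,14,18,20,24,30\\
I_2(m): & 2,m & F_4: & 2,6,8,12\\
H_3: & 2,6,10 & H_4: & 2,12,20,30
\end{array}
\]
We often name a simplex by its type, writing for instance $A_5A_2$.
As usual $B_1=A_1$, $D_2=A_1^2$ and $D_3=A_3$, and the index $0$ denotes the
empty graph.
We have $v(A_{h-1})=\fl{h/d}$, and
\begin{align}
&v(B_h)=v(D_h)=v(A_{h-1}) &&\text{for $d$ odd,}\label{eq:odd}\\
&v(B_h)=w_{d/2}(h),\quad v(D_h)=w_{d/2+1}(h) &&\text{for $d$ even,}\label{eq:even}
\end{align}
where $w_p(h)=\fl{h/d}+\fl{(h+d-p)/d}$ for all $h\in\Z$.

In the two lemmas below we consider a cube, and a path whose vertices are
numbered by increasing integers from left to right.
We assume that a simplex of the cube with holes $h_1<\dots<h_r$ on the path
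($r\geq1$) has weight
\begin{equation}\label{eq:path}
v(\sigma)=\lambda(h_1)+\sum_{i=1}^{r-1}\fl{\frac{h_{i+1}-h_i}{d}}+\rho .
\end{equation}
Here $\lambda(h_1)$ accounts for the part to the left of $h_1$, and $\rho$
depends only on $h_r$ and on the vertices off the path.
For example, a path $1,2,3,\dots$ that starts at a leaf, has no labelled edge,
and does not go beyond a branch point satisfies \eqref{eq:path} with
$\lambda(h)=\fl{h/d}$.
Sometimes we extend a path by a \emph{dummy hole} at its right end.
A dummy hole does not count towards the grade.

\begin{lemma}[Folding]\label{lem:fold}
Let $P\subseteq\Z$ be a nonempty union of residue classes modulo $d$.
For $y\notin P$, let $y^-$ be the largest element of $P$ below $y$.
Suppose that, for every $y\notin P$ that can be a hole, $y^-$ is a free vertex
and $\lambda(y^-)=\lambda(y)$.
Then all simplices with a hole outside $P$ can be matched, leaving those whose
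holes on the path lie in $P$.
\end{lemma}

\begin{proof}
Split according to the first hole $y$ outside $P$ (with $y=\infty$ if there is
none).
For $y<\infty$, toggle $y^-$. We check that it is neutral.
There is no hole between $y^-$ and $y$.
Turning $y^-$ into a hole creates in \eqref{eq:path} the term
$\fl{(y-y^-)/d}=0$, and changes one other term.
If there is no earlier hole, $\lambda(y)$ becomes $\lambda(y^-)$.
Otherwise the previous hole $h$ lies in $P$, and $\fl{(y-h)/d}$ becomes
$\fl{(y^--h)/d}$.
These are equal, because the interval $(y^-,y]$ contains no point of
$h+d\Z\subseteq P$.
\end{proof}

\begin{lemma}\label{lem:between}
Let $P$ consist of one or two residue classes modulo $d$, and let $z<z'$ be
points of $P$ that are holes throughout the cube.
Suppose that the free vertices are the $m\geq1$ points of $P$ between $z$ and
$z'$, and that the other vertices between them are present.
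\begin{enumerate}[(a)]
\item If $P$ is one class, all simplices can be matched.
\item If $P$ has two classes, all but two can be matched.
Strictly between $z$ and $z'$, one of these two has $m$ holes and weight $0$,
and the other has $m-1$ holes and weight $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=x_0<x_1<\dots<x_{m+1}=z'$ be the points of $P$.
Consecutive holes $x_i<x_j$ contribute $j-i$ to the weight in case (a), and
$\fl{(j-i)/2}$ in case (b).
In case (a), toggle $x_1$.
In case (b), split according to the first $x_i$ that is present.
If $i<m$, toggle $x_{i+1}$, which is neutral because $x_{i-1}$ is a hole and
$\fl{l/2}=1+\fl{(l-2)/2}$.
Two simplices are left: in one no $x_i$ is present, and in the other only $x_m$
is.
\end{proof}

\section{Cases \texorpdfstring{$A_n$ and $\tilde A_n$}{An and affine An}}
\label{sec:A}

\begin{lemma}\label{lem:A}
In $A_{N-1}$, with vertices $1,\dots,N-1$, consider the cube in which
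$1,\dots,f-1$ are present, where $1\leq f<N$.
Put $P=\{0,f\}+d\Z$ and $m=|P\cap[f,N)|$.
If $d\nmid f$ and $N\in P$, the cube has an admissible matching with two critical
simplices, with $m-1$ and $m$ holes, both of grade $m+\fl{f/d}$.
Otherwise it has one without critical simplices.
\end{lemma}

\begin{proof}
Add a dummy hole $N$ and fold with respect to $P$.
This is possible because a hole $y\notin P$ has $y^-\geq f$.
If $N\notin P$, nothing is left.
Otherwise let $z$ be the largest multiple of $d$ with $z<f$.
Since $\lambda(h)=z/d+\fl{(h-z)/d}$, the weights exceed by $z/d$ those of the
path that begins with a dummy hole at $z$.
Apply Lemma \ref{lem:between} between $z$ and $N$.
\end{proof}

Taking $f=1$ settles $A_{N-1}$.
There are no critical simplices unless $N\equiv0,1\pmod d$.
In these cases there are two, of grade $m$ and with $m-1$ and $m$ holes, where
\begin{equation}\label{eq:A}
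m=2k-1\ \text{ if }N=kd,\qquad m=2k\ \text{ if }N=kd+1 .
\end{equation}

Now consider $\tilde A_{N-1}$, with vertices $1,\dots,N$ in cyclic order.
Write $N=kd+s$ with $0\leq s<d$.

\begin{matching}\label{mat:cycle}
Split according to the last hole $N+1-f$, where $1\leq f\leq N$.
Deleting this vertex gives a graph $A_{N-1}$ whose first $f-1$ vertices are
present.
For $f<N$, apply Lemma \ref{lem:A}.
\end{matching}

\begin{lemma}
Matching \ref{mat:cycle} is precise.
\end{lemma}

\begin{proof}
Let $f<N$ and $j=\fl{f/d}$.
The fibre of $f$ has either no critical simplex, or two of grade $m+1+j$, with
$m$ and $m+1$ holes.
Here $m=2(k-j)-1$ if $s=0$, and $m=2(k-j)$ if $s>0$.
Grouping these simplices by decreasing $j$ gives blocks as in
Lemma \ref{lem:criterion}.
The fibre of $f=N$ is a single simplex, with one hole and grade $k+1$.
If $s>0$, it has fewer holes than all the others and forms $\mathcal B_0$.
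If $s=0$, it forms $\mathcal B_0$ together with the block $j=k-1$, which also has
grade $k+1$.
\end{proof}

\section{Cases \texorpdfstring{$B_n$, $D_n$, $\tilde B_n$, $\tilde C_n$ and $\tilde D_n$}{Bn, Dn and affine Bn, Cn, Dn}}
\label{sec:BD}

The vertices of $B_n$ are $0,\dots,n-1$ and those of $\tilde C_n$ are
$0,\dots,n$, with label $4$ on the edge $\{0,1\}$.
The graphs $\tilde B_n$ and $\tilde D_n$ are numbered as in Figure \ref{fig:BD},
and $D_n$ is $\tilde B_n$ without the vertex $n$.
Thus there is no vertex $1$ when the left end is a fork, and there is no vertex
$n-1$ in $\tilde D_n$.

\begin{figure}[htbp]
\begin{tikzpicture}[v/.style={circle,draw,inner sep=2pt},font=\small]
\node[v,label=left:{$0$}] (a) at (-0.7,0.5) {};
\node[v,label=left:{$0'$}] (b) at (-0.7,-0.5) {};
\node[v,label=below:{$2$}] (c) at (0,0) {};
\node[v,label=below:{$3$}] (d) at (0.9,0) {};
\node[v,label=below:{$n-1$}] (e) at (2.2,0) {};
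\node[v,label=below:{$n$}] (f) at (3.1,0) {};
\draw (a)--(c) (b)--(c) (c)--(d);
\draw[dashed] (d)--(e);
\draw (e)--node[above]{$4$}(f);
\begin{scope}[xshift=5.8cm]
\node[v,label=left:{$0$}] (a2) at (-0.7,0.5) {};
\node[v,label=left:{$0'$}] (b2) at (-0.7,-0.5) {};
\node[v,label=below:{$2$}] (c2) at (0,0) {};
\node[v,label=below:{$3$}] (d2) at (0.9,0) {};
\node[v,label=below:{$n-2\quad$}] (e2) at (2.2,0) {};
\node[v,label=right:{$n$}] (f2) at (2.9,0.5) {};
\node[v,label=right:{$n'$}] (g2) at (2.9,-0.5) {};
\draw (a2)--(c2) (b2)--(c2) (c2)--(d2) (e2)--(f2) (e2)--(g2);
\draw[dashed] (d2)--(e2);
\end{scope}
\end{tikzpicture}
\caption{The numbering of $\tilde B_n$ and $\tilde D_n$.}
\label{fig:BD}
\end{figure}

\begin{matching}[$d$ odd]\label{mat:odd}
In $B_n$, $\tilde B_n$ and $\tilde C_n$, toggle a leaf that lies on an edge
labelled $4$.
In $D_n$ and $\tilde D_n$, split according to $0'$.
Where $0'$ is present, toggle $0$.
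Where it is a hole, use the matching of the remaining graph, which is $A_{n-1}$
or $D_n$.
\end{matching}

\begin{lemma}
Matching \ref{mat:odd} is precise.
\end{lemma}

\begin{proof}
The toggled vertex $x$ turns $A_{h-1}$ into $B_h$ or $D_h$, so it is neutral by
\eqref{eq:odd}.
The only simplex it leaves is $S\setminus\{x\}$, in the affine cases.
All other critical simplices come from $A_{n-1}$.
There are two of them or none, and in $\tilde D_n$ they have at least two holes.
So Lemma \ref{lem:criterion} applies.
\end{proof}

For the rest of this section $d$ is even.
Let $F$ be the cube in which all primed vertices are present.
On $F$, formula \eqref{eq:path} holds along the unprimed vertices, because $0'$
and $n'$ stand in for the missing numbers $1$ and $n-1$.
By \eqref{eq:even} we have $\lambda=w_p$, where $p=d/2+1$ if the left end is a
fork and $p=d/2$ otherwise.
In the finite cases we add a dummy hole $n$, and $\rho=0$.
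In the affine cases $\rho=\rho(h_r)$ with $\rho(h)=w_{p'}(n-h)$, where $p'=d/2+1$
for $\tilde D_n$ and $p'=d/2$ otherwise.
Notice that $d/2\leq p'\leq p\leq d$.

Put $P=\{0,p\}+d\Z$. If the left end is a fork, then $1\notin P$.
The function $\lambda$ changes only at the points of $P$.
It increases there by $1$ if $P$ has two classes, and by $2$ if $P$ is one class
(that is, if $p=d=2$).

\begin{matching}[$d$ even, on the cube $F$]\label{mat:even}
\leavevmode
\begin{enumerate}[(a)]
\item Fold with respect to $P$.
There is one exception: in $\tilde D_n$ with $n-1\in P$ and $n\notin P$, fold
only as far as $n-2$, and then renumber the vertex $n$ as $n-1$.
\item In the affine cases with $\rho(0)-\rho(p)=2$, put $Q=d\Z$ and fold from
right to left with respect to $Q$.
In all other cases put $Q=P$.
\item Split according to the first and the last hole, and apply
Lemma \ref{lem:between} between them with the set $Q$.
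\end{enumerate}
\end{matching}

\begin{lemma}\label{lem:even}
Matching \ref{mat:even} is well defined.
In the finite cases its critical simplices have grade $w_p(n)$, and there are
none if $n\notin P$.
In the affine cases they have grade $w_{p'}(n)+1$.
In $\tilde D_n$ with $n\equiv1\pmod d$, they have at most two holes.
\end{lemma}

\begin{proof}
(a) The hypothesis of Lemma \ref{lem:fold} can fail only if $y^-$ is a missing
number, and this happens only in the stated exception.
The renumbering preserves \eqref{eq:path} on the simplices that are left.
Indeed their other holes lie in $P$ while $n$ does not, and
$\rho(n-1)=\rho(n)=0$.
In the finite cases, nothing is left if $n\notin P$, and otherwise the free
vertices are now the points of $P\cap[0,n)$.
In the affine cases they are the points of $P\cap[0,n]$, except that $n-1$ is
missing in $\tilde D_n$ if both $n-1$ and $n$ lie in $P$.

(b) Consider an affine case.
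We claim that after this step the free vertices are all the points of
$Q\cap[0,n]$, and that $\lambda+\rho$ is constant on $Q$, hence equal to
$\lambda(0)+\rho(0)=w_{p'}(n)$.
The function $\rho$ decreases by $2$ over a period, and its jumps are at most
$p'\leq p$ apart. So $\rho(0)-\rho(p)$ is $1$ or $2$.

If it is $1$, then $P$ has two classes and $\rho$ decreases by $1$ from each
point of $P$ to the next.
Thus $\lambda+\rho$ is constant on $P$.
No point is missing, because $\rho(n-1)=\rho(n)$ in $\tilde D_n$.

If it is $2$, then $\rho(p)=\rho(d)$.
Let $y\notin d\Z$ be a free vertex, and let $y^+$ be the next multiple of $d$.
Then $\rho(y^+)=\rho(y)\geq0$.
Since $w_{p'}$ is negative on negative integers, $y^+\leq n$.
Moreover a missing point is not a multiple of $d$, since $1\notin P$.
So $y^+$ is free, and the mirror image of Lemma \ref{lem:fold} applies.
The sum $\lambda+\rho$ is periodic, so it is constant on $d\Z$.
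This proves the claim.

(c) Let the first and last holes $z\leq z'$ be $l$ steps apart in $Q$.
For a critical simplex, let $u$ be the number of holes in $[z,z')$ plus the
weight between $z$ and $z'$.
If $Q$ has two classes, then $u=l$.
This is clear for $l\leq1$, and follows from Lemma \ref{lem:between}(b) for
$l\geq2$.
If $Q$ is one class, then $l\leq1$ by Lemma \ref{lem:between}(a), and $u=2l$.
In both cases $\lambda(z)+u=\lambda(z')$.
The grade is therefore $\lambda(n)$ in the finite cases, where $z'=n$ is a dummy
hole, and $\lambda(z')+\rho(z')+1=w_{p'}(n)+1$ in the affine cases.

Finally, in $\tilde D_n$ with $n\equiv1\pmod d$ we have
$\rho(0)-\rho(p)=w_p(1)-w_p(1-p)=2$.
So $Q$ is one class, and $l\leq1$.
\end{proof}

\begin{lemma}
For $d$ even, each of $B_n$, $\tilde C_n$, $\tilde B_n$, $D_n$ and $\tilde D_n$
has a precise matching.
\end{lemma}

\begin{proof}
In $B_n$ and $\tilde C_n$ we have $F=K$.
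In the other cases we split according to the primed vertices, and use
Matching \ref{mat:even} on $F$.

In $\tilde B_n$, the simplices with hole $0'$ are those of a graph $B_n$.
The critical ones have grade $v(B_n)+1$, like those of $F$.

In $D_n$, the simplices with hole $0'$ are those of a graph $A_{n-1}$, and we
use \eqref{eq:A}.
If $n=kd$, the two critical ones have grade $2k=w_p(n)$, like those of $F$.
If $n=kd+1$, they have $2k$ and $2k+1$ holes, and $F$ has no critical simplex
because $n\notin P$.
For other values of $n$, only $F$ contributes.

In $\tilde D_n$, the simplices with hole $0'$ are those of a graph $D_n$.
The simplices with $0'$ present and hole $n'$ form the cube $F$ of another graph
$D_n$.
If $n\not\equiv1\pmod d$, all critical simplices thus have grade $w_p(n)+1$.
If $n=kd+1$, those in $F$ have at most two holes and form $\mathcal B_0$.
The other two have $2k+1$ and $2k+2$ holes, with $k\geq1$, and form
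$\mathcal B_1$.
\end{proof}

\begin{remark}
The Morse complex is exact except possibly in its top degree, so the ranks in
Theorem \ref{thm:PS} follow from the numbers of critical simplices.
For $\tilde D_4$ and $d=4$, there are $4$, $6$ and $3$ critical simplices with
one, two and three holes.
This gives $(R/(\varphi_4))^3$ in both $H_2$ and $H_3$, in agreement with the
computer calculation in \cite{Pao19}.
\end{remark}

\section{Exceptional cases}
\label{sec:exceptional}

The graphs still to be treated are $I_2(m)$ and the following ones.
\begin{itemize}
\item $\tilde G_2$ is the path $0,1,2$, with label $6$ on $\{1,2\}$.
\item $H_3$ and $H_4$ are the paths $2,3,4$ and $1,2,3,4$, with label $5$ on
$\{3,4\}$.
\item $F_4$ and $\tilde F_4$ are the paths $1,\dots,4$ and $0,\dots,4$, with
label $4$ on $\{2,3\}$.
\item The graphs of type $E$ have a centre $o$ and three arms $a,b,c$.
The arm lengths are $(1,2,n-4)$ for $E_n$, where $6\leq n\leq9$ and
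$E_9=\tilde E_8$.
They are $(2,2,2)$ for $\tilde E_6$ and $(1,3,3)$ for $\tilde E_7$.
Each arm is numbered from its leaf, so the leaves are $a_1,b_1,c_1$.
\end{itemize}

\subsection*{Three free vertices}

Consider a cube without prescribed holes, and a free vertex $x$.
A \emph{rung} is a pair $\sigma/\tau$ in the cube with $\tau=\sigma\setminus\{x\}
\neq\sigma$.
Its \emph{depth} is the number of holes of $\sigma$, its \emph{level} is
$v(\tau)$, and its \emph{jump} is $v(\sigma)-v(\tau)$.
A rung is \emph{active} if its jump is nonzero.
In the affine case, we regard the single simplex $\tau=S\setminus\{x\}$ as a rung
of depth $0$, level $v(\tau)$ and jump $1$.

\begin{lemma}\label{lem:three}
Suppose that the simplices left unmatched form such a cube, with at most three
free vertices, and that:
\begin{enumerate}[(i)]
\item no jump exceeds $1$;
\item active rungs of equal depth have equal levels;
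\item the levels of active rungs of consecutive depths differ by at most $1$,
and by exactly $1$ if one of them is the single simplex.
\end{enumerate}
Then toggling $x$, and afterwards the other free vertices, gives a precise
matching.
\end{lemma}

\begin{proof}
Toggling $x$ leaves the active rungs.
On each of them the grade is constant, equal to depth plus level plus $1$.
The other toggles cancel pairs of active rungs of consecutive depths and equal
levels.
Any two rungs of consecutive depths differ by one vertex, since there are at
most two free vertices besides $x$.
If both survive, the deeper one thus has level smaller by exactly $1$, and they
have the same grade.
So the grade is constant on the critical simplices, unless just the rungs of
depths $0$ and $2$ survive.
These then form the two blocks of Lemma \ref{lem:criterion}.
\end{proof}

\subsection*{The case $d\geq3$}

In $I_2(m)$ and $H_3$ all weights are at most $1$, so Lemma \ref{lem:three}
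applies with any $x$.
The graph $\tilde G_2$ has only three vertices.
In the other graphs we fold from the leaves, with $P=\{0,1\}+d\Z$ and each leaf
counted as number $1$.
In this way we fill $2$ in $H_4$, $2$ and $3$ in $F_4$, and $1$ and $3$ in
$\tilde F_4$.
In type $E$ we fold along all three arms, treating $o$ as the last vertex of the
arm $a$.
Only the three leaves remain free, except for $d=3$, for $E_8$ with $d=4$, and
for $\tilde E_8$ with $d=4,5$.

For odd $d$ we can go one step further in $E_n$.
If $b_1$ is a hole, then $a_1$ lies in the fork of a component $D_h$, and is
neutral by \eqref{eq:odd}.
So $b_1$ can be filled using $a_1$.
We do this for $d=3$, and for $\tilde E_8$ with $d=5$, where it leaves the free
vertices $a_1,c_1,c_5$.

Let $x$ be $c_1$ in type $E$, and the first vertex of the path otherwise.
The rungs are listed in Table \ref{tab:rungs}.
The jump of $A_k/A_{k-1}$ is $1$ if $d\mid k+1$, and $0$ otherwise.
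Comparing degrees, the other rungs are active for the following values of
$d\geq3$.
The jump is $2$ for the values in bold, and $1$ for the rest.
\[
\begin{array}{ll@{\qquad}ll}
B_3/B_2: & 3,6 & F_4/B_3: & 3,4,6,8,12\\
B_4/B_3: & 4,8 & H_4/H_3: & 3,\mathbf{4},5,6,10,12,15,20,30\\
D_5/D_4: & 5,8 & E_6/D_5: & \mathbf{3},6,9,12\\
D_6/D_5: & 3,6,10 & E_7/E_6: & 6,7,10,14,18\\
D_7/D_6: & 4,7,12 & E_8/E_7: & 3,\mathbf{4},5,6,8,10,12,15,20,24,30\\
D_8/D_7: & 4,8,14
\end{array}
\]
Hence condition (i) of Lemma \ref{lem:three} holds in the ranges shown in the
table.
Conditions (ii) and (iii) matter only when two rungs are active, and they can be
read off the last column.

\begin{table}[htbp]
\footnotesize
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|c|l|>{\raggedright\arraybackslash}p{4.3cm}}
Graph & $d$ & Rungs & Levels\\
\hline\hline
$\tilde G_2$ & $\geq3$ & $I_2(6)$; $A_2/A_1$, $A_1^2/A_1$; $A_1/\varnothing$
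 & \mbox{$3\colon(1;0,\na;\na)$}\\
\hline
$H_4$ & $3,\ \geq5$ & $H_4/H_3$; $A_3/A_2$, $A_2A_1/A_1^2$; $A_2/A_1$
 & \mbox{$3\colon(1;\na,0;0)$}\\
\hline
$F_4$ & $\geq3$ & $F_4/B_3$; $B_3/B_2$
 & \mbox{$3,6\colon(1;0)$}\\
\hline
$\tilde F_4$ & $\geq3$ & $F_4$; $B_4/B_3$, $A_2^2/A_2A_1$; $A_2A_1/A_1^2$
 & \mbox{$3\colon(2;\na,1;0)$}\quad \mbox{$4\colon(2;1,\na;\na)$}\quad
   \mbox{$8\colon(1;0,\na;\na)$}\\
\hline
$E_6$ & $\geq4$ & $E_6/D_5$; $D_5/D_4$, $A_5/A_4$; $A_4/A_3$
 & \mbox{$5\colon(\na;0,\na;0)$}\quad \mbox{$6\colon(1;\na,0;\na)$}\\
\hline
$E_7$ & $\geq4$ & $E_7/E_6$; $D_6/D_5$, $A_6/A_5$; $A_5/A_4$
 & \mbox{$6\colon(2;1,\na;0)$}\quad \mbox{$7\colon(0;\na,0;\na)$}\quad
   \mbox{$10\colon(0;0,\na;\na)$}\\
\hline
$E_8$ & $\geq5$ & $E_8/E_7$; $D_7/D_6$, $A_7/A_6$; $A_6/A_5$
 & \mbox{$7\colon(\na;0,\na;0)$}\quad \mbox{$8\colon(1;\na,0;\na)$}\quad
   \mbox{$12\colon(1;0,\na;\na)$}\\
\hline
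$\tilde E_6$ & $\geq4$ & $E_6$; $E_6/D_5$, $E_6/D_5$; $D_5/D_4$
 & \mbox{$5,8\colon(1;\na,\na;0)$}\quad \mbox{$6\colon(2;1,1;\na)$}\quad
   \mbox{$9,12\colon(1;0,0;\na)$}\\
\hline
$\tilde E_7$ & $\geq4$ & $E_7$; $E_7/E_6$, $A_7/A_6$; $A_6/A_5$
 & \mbox{$4\colon(2;\na,1;\na)$}\quad \mbox{$6\colon(3;2,\na;\na)$}\quad
   \mbox{$7\colon(1;0,\na;0)$}\quad \mbox{$8\colon(1;\na,0;\na)$}\quad
   \mbox{$10,14,18\colon(1;0,\na;\na)$}\\
\hline
$\tilde E_8$ & $\geq6$ & $E_8$; $D_8/D_7$, $A_8/A_7$; $A_7/A_6$
 & \mbox{$8\colon(2;1,\na;0)$}\quad \mbox{$9\colon(1;\na,0;\na)$}\quad
   \mbox{$14\colon(1;0,\na;\na)$}\\
\hline
$\tilde E_8$ & $5$ & $E_8$; $A_4^2/A_4A_3$, $A_8/A_7$; $A_4A_3/A_3^2$
 & \mbox{$5\colon(2;1,\na;0)$}\\
\hline
\end{tabular}
\medskip
\caption{Rungs in order of increasing depth, with semicolons between depths.
The last column gives the levels for every $d$ in the range with at least two
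active rungs. A dash marks an inactive rung.}
\label{tab:rungs}
\end{table}

The table omits three graphs for $d=4$, and the graphs of type $E$ for $d=3$.
For $d=4$ we start again from the whole of $K$.

\smallskip\noindent
\emph{$H_4$, $d=4$.}
Only $H_4$ and $A_3$ have positive weight.
Toggling the vertex $4$ leaves these two simplices, both of grade $2$.

\smallskip\noindent
\emph{$E_n$ with $n=8,9$, $d=4$.}
Split according to $a_1$.
Where it is a hole the graph is $A_{n-1}$, and by \eqref{eq:A} the critical
simplices have grade $n-4$.
Where it is present, toggle $b_1$.
The component of $b_1$ changes as in $A_1/\varnothing$, $A_2/A_1$, $A_4/A_3$,
$D_5/D_4$, $E_6/D_5$, $E_7/D_6$ or $E_8/D_7$, and only the last change affects
the weight.
This leaves $E_8$ and $D_7$, and also $D_8$ if $n=9$. All have grade $n-4$.

\smallskip\noindent
\emph{$E_n$, $d=3$.}
After filling $b_1$, use $a_1$ to fill the two vertices of the arm $c$ nearest to
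$o$, if they are still free.
This is possible because $A_3$, $A_4$ and $D_5$ all have weight $1$.
In $E_6$ we are left with $E_6$ and $A_5$, of grade $3$.
In $E_7$, toggling $c_1$ matches $E_7/E_6$ and $A_6/A_5$, and leaves nothing.
In $E_8$, it matches $A_7/A_6$ and leaves $E_8$ and $E_7$, of grade $4$.
In $\tilde E_8$ the free vertices are $a_1,c_1,c_3$.
Toggling $c_3$ matches $A_8/A_5A_2$ and $A_7/A_5A_1$, and leaves $E_8$, $E_6A_2$
and $E_6A_1$, of grade $5$.

\smallskip\noindent
\emph{$\tilde E_6$, $d=3$.}
The free vertices are $o$ and the leaves.
The simplices with hole $o$ have type $A_2^iA_1^{3-i}$ and grade $4$.
The others have type $D_4$, $D_5$ or $E_6$, and grade $4$, $3$ or $4$
respectively.
Toggling $o$ matches each $D_5$ with an $A_2A_1^2$, so only grade $4$ is left.

\smallskip\noindent
\emph{$\tilde E_7$, $d=3$.}
The free vertices are $a_1,b_1,b_3,c_1,c_3$. Toggle $x=a_1$.
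All jumps are at most $1$, and the active rungs have the following levels.
Rows and columns are indexed by the holes on the arms $b$ and $c$.
\[
\begin{array}{c|cccc}
 & \varnothing & c_1 & c_3 & c_1c_3\\
\hline
\varnothing & 2 & 2 & 2 & 1\\
b_1 & 2 & 2 & \na & \na\\
b_3 & 2 & \na & 2 & 1\\
b_1b_3 & 1 & \na & 1 & 0
\end{array}
\]
The top left entry is the single simplex $A_7$.
Toggling $c_1$ matches it with the lower simplex of the rung $E_7/A_6$ next to
it, and cancels the second row.
Toggling $c_3$ cancels the first and third entries of the last two rows.
Toggling $b_3$ cancels the two entries $1$ in the last column.
We are left with $E_7$, $A_5A_2$ and $A_4A_2$, of grade $4$ and with at most two
holes, and with the bottom right rung, whose simplices have four and five holes.
So Lemma \ref{lem:criterion} applies.

\subsection*{The case $d=2$}

Call $\sigma$ \emph{full} if $v(\sigma)=|\sigma|$, that is, if its grade is
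$|S|$.
This fails exactly when some component has type $A_k$ with $k\geq2$, $D_k$ with
$k$ odd, $E_6$, or $I_2(m)$ with $m$ odd.
By \eqref{eq:A}, the critical simplices in type $A$ are the empty set and one
vertex, and both are full.
We will leave only full simplices in every case but $\tilde E_6$.
Since $v(A_k)=v(A_1A_{k-2})$, we have:
\begin{equation}\label{eq:second}
\text{the neighbour of an endpoint in a component of type $A$ is neutral.}
\end{equation}

\smallskip\noindent
\emph{$I_2(m)$ and $\tilde G_2$.}
For $m$ odd, the weights in $I_2(m)$ are those of $A_2$.
For $m$ even, all simplices are full.
In $\tilde G_2$, toggling $0$ matches the only simplex that is not full, namely
$\{0,1\}$.

\smallskip\noindent
\emph{$H_3$ and $H_4$.}
Where $4$ is a hole, the graph has type $A$.
Where it is present, toggle $3$.
In $H_3$ this leaves $\{2,4\}$ and $H_3$.
In $H_4$ it also leaves $\{1,2,4\}$ and $H_4$, and toggling $1$ then matches
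$\{2,4\}$ with $\{1,2,4\}$.

\smallskip\noindent
\emph{$F_4$ and $\tilde F_4$.}
Where $3$ is a hole, split according to the isolated vertex $4$, and use the
matching of type $A$ on the rest.
Where $3$ is present, fill $2$ using $4$.
All simplices containing $2$ and $3$ are full.

\smallskip\noindent
\emph{$E_n$ and $\tilde E_7$.}
Where $a_1$ is a hole, the graph has type $A$.
Where it is present, \eqref{eq:second} allows us to fill the other two neighbours
of $o$ using $o$, and then to fill $o$ using the vertex of the arm $b$ at
distance two from it.
Now every simplex contains the central $D_4$.

In $E_n$, toggle $b_1$.
Since $D_4$, $D_5$ and $E_6$ all have weight $4$, this leaves only the simplices
that contain $D_6$, of which there are none in $E_6$.
The only one that is not full is $D_7$, for $n=8,9$.
Toggling $c_{n-7}$ matches it with $D_6$.

In $\tilde E_7$ the simplices that are not full are $E_6$, two of type $D_5$, and
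two of type $D_5A_1$.
Toggling $c_2$ matches the pairs $E_6/D_5$, $D_5/D_4$ and $D_5A_1/D_4A_1$.
Toggling $b_2$ then matches the other $D_5A_1$ with the other $D_4A_1$.

\smallskip\noindent
\emph{$\tilde E_6$.}
Where $a_1$ is a hole the graph is $E_6$, and the matching just described leaves
the empty set and one vertex.
Where $a_1$ is present, fill $o$, $b_2$ and $c_2$ using $a_2$, by
\eqref{eq:second}.
The free vertices are now $a_2,b_1,c_1$.
Toggling $b_1$ matches $E_6/D_5$ and $A_4A_1/A_3A_1$.
It leaves $E_6$, $A_5A_1$ and $A_4A_1$, of grade $5$ and with at most two holes.
So Lemma \ref{lem:criterion} applies.

\smallskip
This covers all irreducible types and all values of $d$.
By Lemma \ref{lem:product}, Theorem \ref{thm:main} follows. \qed

\begin{thebibliography}{DPSS99}

\bibitem[BM12]{BM12}
J.~A. Barmak and E.~G. Minian, \emph{Strong homotopy types, nerves and
collapses}, Discrete Comput. Geom. \textbf{47} (2012), 301--328.

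\bibitem[CMS08]{CMS08}
F.~Callegaro, D.~Moroni and M.~Salvetti, \emph{Cohomology of affine Artin groups
and applications}, Trans. Amer. Math. Soc. \textbf{360} (2008), 4169--4188.

\bibitem[CMS10]{CMS10}
F.~Callegaro, D.~Moroni and M.~Salvetti, \emph{The $K(\pi,1)$ problem for the
affine Artin group of type $\tilde B_n$ and its cohomology}, J. Eur. Math. Soc.
\textbf{12} (2010), 1--22.

\bibitem[DPS01]{DPS01}
C.~De Concini, C.~Procesi and M.~Salvetti, \emph{Arithmetic properties of the
cohomology of braid groups}, Topology \textbf{40} (2001), 739--751.

\bibitem[DPSS99]{DPSS99}
C.~De Concini, C.~Procesi, M.~Salvetti and F.~Stumbo, \emph{Arithmetic properties
of the cohomology of Artin groups}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)
\textbf{28} (1999), 695--717.

\bibitem[Del72]{Del72}
P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es},
Invent. Math. \textbf{17} (1972), 273--302.

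\bibitem[Eng09]{Eng09}
A.~Engstr\"om, \emph{Complexes of directed trees and independence complexes},
Discrete Math. \textbf{309} (2009), 3299--3309.

\bibitem[For98]{For98}
R.~Forman, \emph{Morse theory for cell complexes}, Adv. Math. \textbf{134}
(1998), 90--145.

\bibitem[Fre88]{Fre88}
E.~V. Frenkel, \emph{Cohomology of the commutator subgroup of the braid group},
Funct. Anal. Appl. \textbf{22} (1988), 248--250.

\bibitem[Hum90]{Hum90}
J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge
University Press, 1990.

\bibitem[Jon08]{Jon08}
J.~Jonsson, \emph{Simplicial complexes of graphs}, Lecture Notes in Math.
\textbf{1928}, Springer, 2008.

\bibitem[Koz08]{Koz08}
D.~Kozlov, \emph{Combinatorial algebraic topology}, Springer, 2008.

\bibitem[Pao19]{Pao19}
G.~Paolini, \emph{On the local homology of Artin groups of finite and affine
type}, Algebr. Geom. Topol. \textbf{19} (2019), 3615--3639; arXiv:1709.01358.

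\bibitem[PS18]{PS18}
G.~Paolini and M.~Salvetti, \emph{Weighted sheaves and homology of Artin groups},
Algebr. Geom. Topol. \textbf{18} (2018), 3943--4000.

\bibitem[PS21]{PS21}
G.~Paolini and M.~Salvetti, \emph{Proof of the $K(\pi,1)$ conjecture for affine
Artin groups}, Invent. Math. \textbf{224} (2021), 487--572.

\bibitem[Sal94]{Sal94}
M.~Salvetti, \emph{The homotopy type of Artin groups}, Math. Res. Lett.
\textbf{1} (1994), 565--577.

\bibitem[SV13]{SV13}
M.~Salvetti and A.~Villa, \emph{Combinatorial methods for the twisted cohomology
of Artin groups}, Math. Res. Lett. \textbf{20} (2013), 1157--1175.

\bibitem[Wei26]{Wei26}
F.~V. Weinstein, \emph{Integral cohomology of classical Artin groups: spherical
types $A,C,D$ and affine types $\tilde B,\tilde C,\tilde D$}, arXiv:2609.15419
(2026).

\end{thebibliography}

\end{document}
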